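\documentclass[runningheads]{llncs}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sg}{{\bm\sigma}}
\newcommand{\NSW}{{\sf NSW}}
\newcommand{\CR}{{\sf CR}}
\newcommand{\ACR}{{\sf ACR}}
\newcommand{\A}{{\sf A}}
\newcommand{\I}{{\sf I}}
\newcommand{\WLB}{{\sf WLB}(\mathcal{P}(p))}
\newcommand{\ULB}{{\sf ULB}(\mathcal{P}(p))}
\newcommand{\Ein}{\operatorname{Ein}}
\newcommand{\el}{\operatorname{el}}
\newcommand{\dt}{\,\frac{dt}{t^2}}
\newtheorem{fact}{Fact}
\allowdisplaybreaks

\begin{document}
\title{Randomization and Nash Social Welfare in Online Load Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In online load balancing, weighted clients arrive one at a time, and each must be placed for good on one of her admissible resources. Bil\`o, Monaco, Moscardelli and Vinci proved that, for polynomial latencies of maximum degree $p$, the greedy algorithm is $4^p$-competitive for the {\em Nash Social Welfare}, the weighted geometric mean of the clients' costs, and that no deterministic algorithm does better. We show that randomization lowers the base of this exponential when the ratio is averaged geometrically over the random choices. Among algorithms that sample each client's resource independently, the optimal ratio is exactly $\Lambda^p$, where $\Lambda\approx3.499$ is an explicit integral. Correlated sampling does strictly better. For unweighted clients we determine the optimal ratio over all randomized algorithms, which is $e^p$. This value is out of reach for weighted clients, where we prove a lower bound of $2.831^p$. We also show that $4^p$ can be beaten for every $p$ under the ordinary expectation.
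\end{abstract}

\section{Introduction}

A load balancing instance consists of resources, whose latencies grow with their workloads, and of weighted clients, each of whom needs one resource from her own list. A client's cost is the latency of the resource she uses. In the online version, an algorithm has to serve each client before it sees the next one.

Bil\`o, Monaco, Moscardelli and Vinci \cite{BMMV} proposed to judge an assignment by its {\em Nash Social Welfare} (NSW), the weighted geometric mean of the costs. For polynomial latencies of maximum degree $p$ with non-negative coefficients, they showed that the greedy algorithm has competitive ratio $4^p$, and they gave a matching lower bound for online algorithms. That lower bound builds its instance by watching the algorithm's choices, so it applies to deterministic algorithms. We ask what can be achieved when the choices are random and the instance is fixed in advance.

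\subsection{Related Work}

\noindent\textbf{Online Load Balancing.} To our knowledge, $4^p$ is the best ratio known for the NSW, for weighted and unweighted clients alike. The closest results on randomization concern the sum of the squared loads. There, greedy is $(3+2\sqrt2)$-competitive \cite{AAG}. Caragiannis \cite{C08} showed that this is optimal for deterministic algorithms, and obtained ratio $5$ by rounding a water-filling solution independently. Borst and Kashaev \cite{BK} proved a lower bound of $5$ for independent rounding and a general lower bound of $4$, and reached $4.9843$ by correlated rounding. Huang, Patton, Yang and Zhao \cite{HPYZ} lowered this to $4.69$. These analyses use the first two moments of the loads, which do not determine the NSW. For divisible clients and identical resources, Banerjee, Deo-Campo Vuong and Kleinberg \cite{BDK} showed that water-filling is minimax optimal for a wide class of objectives.

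\smallskip
\noindent\textbf{Online Matching.} The Ranking algorithm of Karp, Vazirani and Vazirani \cite{KVV} is optimal for online bipartite matching. It was extended to vertex weights by random perturbations in \cite{AGKM}, and analyzed by duality in \cite{DJK}. Our algorithm for unweighted clients and its slot-deletion analysis follow these works, and our general lower bounds use nested admissible sets as in \cite{KVV,BK}. Panigrahi and Zhang \cite{PZ} showed that indivisible bids make AdWords strictly harder than matching. We find a similar separation for the NSW.

\subsection{Our Contribution}

Since the NSW is a geometric mean, we also average geometrically over the algorithm's random choices (see Section~\ref{sec:model}). Define
\begin{equation}\label{eq:lambda}
\Ein(t):=\int_0^t\frac{1-e^{-u}}{u}\,du,\qquad
\lambda:=\int_0^\infty(1-e^{-t})\bigl(1-e^{-\Ein(t)}\bigr)\dt,\qquad \Lambda:=e^\lambda .
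\end{equation}
Here $e^{-\Ein(t)}$ is the Laplace transform of the Dickman distribution. Numerical integration gives $\Lambda\approx3.499$. The proofs use only the bound $\Lambda<3.563$ of Fact~\ref{fact:const}.

Theorem~\ref{thm:upper} gives a $\Lambda^p$-competitive algorithm for weighted clients, and Theorem~\ref{thm:indep} shows that this is optimal among algorithms that sample independently. The scheme of water-filling followed by sampling is that of \cite{C08}, and comparison with Poisson loads is a known device \cite{MS}. The new ingredient is a potential defined on the Laplace transform of the load. It reduces the analysis to a one-variable maximization that can be solved exactly. Theorem~\ref{thm:corr} goes below $\Lambda^p$ by using the correlated clocks of \cite{HPYZ}.

For unweighted clients, Theorems~\ref{thm:unw} and~\ref{thm:unwlow} show that the optimal ratio is exactly $e^p$. One might hope for the same value with weights, but Theorem~\ref{thm:lower} rules this out. We do not determine the optimal ratio for weighted clients. Table~\ref{tab} lists the bounds.

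Theorem~\ref{thm:arith} treats the ordinary expectation of the NSW. The bound $\Lambda^p$ persists asymptotically when no client has a constant share of the total weight, and $4^p$ can be beaten on all instances for every $p$. However, under that measure no base below $4$ works for all $p$ at once.

\begin{table}
\centering
\begin{tabular}{|l||c|c|c|}
\hline
 & Previous upper bound \cite{BMMV} & Upper bound & Lower bound\\
\hline\hline
Weighted, independent sampling & $4^p$ & $\Lambda^p$ & $\Lambda^p$\\ \hline
Weighted, any algorithm & $4^p$ & $(\Lambda-\varepsilon)^p$ & $2.831^p$\\ \hline
Unweighted, any algorithm & $4^p$ & $e^p$ & $e^p$\\ \hline
\end{tabular}
\smallskip
\caption{Randomized competitive ratios for polynomial latencies of maximum degree $p$. Here $\Lambda\approx3.499$, and $\varepsilon>0$ is an absolute constant. The lower bounds hold for identical resources.}\label{tab}
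\end{table}

Section~\ref{sec:model} fixes the model. Sections~\ref{sec:w} and~\ref{sec:u} deal with weighted and unweighted clients, Section~\ref{sec:a} with the ordinary expectation, and Section~\ref{sec:c} with open problems. The proofs of Theorems~\ref{thm:corr} and~\ref{thm:arith} are in the appendix.

\section{Model}\label{sec:model}

\noindent\textbf{Instances.} Fix an integer $p\ge1$, and let $\mathcal P(p)$ be the class of non-zero polynomials of degree at most $p$ with non-negative coefficients. An instance $\I$ has a finite set $R$ of resources with latencies $\ell_j\in\mathcal P(p)$, and clients $1,\dots,n$ who arrive in this order. On arrival, client $i$ reveals a weight $w_i>0$ and a non-empty admissible set $\Sigma_i\subseteq R$, and is assigned to some $\sigma_i\in\Sigma_i$. We write $\WLB$ for the class of these instances and $\ULB$ for those with unit weights.

\smallskip
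\noindent\textbf{Nash Social Welfare.} Let $W:=\sum_iw_i$, and let $k_j(\sg)$ be the total weight on $j$ in state $\sg$. With $\Phi_j(x):=x\ln\ell_j(x)$ and $\Phi_j(0):=0$, put
\[
Z(\sg):=\sum_{j\in R}\Phi_j(k_j(\sg)),\qquad
\NSW(\sg):=\prod_{i}\ell_{\sigma_i}(k_{\sigma_i}(\sg))^{w_i/W}=e^{Z(\sg)/W}.
\]
Throughout, $\sg^*$ is a state of minimum NSW, $o_j:=k_j(\sg^*)$ and $Z^*:=Z(\sg^*)$.

\smallskip
\noindent\textbf{Competitive Ratio.} If a randomized algorithm $\A$ returns $\sg$ on $\I$, define
\[
\CR_\A(\I):=\frac{\exp(\E\ln\NSW(\sg))}{\NSW(\sg^*)}=e^{(\E Z(\sg)-Z^*)/W},
\qquad
\ACR_\A(\I):=\frac{\E\,\NSW(\sg)}{\NSW(\sg^*)} .
\]
For a class of instances we take the supremum. Both ratios coincide with that of \cite{BMMV} for deterministic algorithms. Jensen's inequality gives $\CR_\A\le\ACR_\A$, so lower bounds on $\CR_\A$ apply to both. Running time is not restricted.

An algorithm is {\em independent} if it computes a probability vector $(x_{ij})_{j\in\Sigma_i}$ from the input seen up to client $i$, without regard to earlier draws, and draws $\sigma_i$ from it with fresh randomness. Deterministic algorithms are a special case.

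\smallskip
\noindent\textbf{Basic Facts.} Let $\phi(x):=x\ln x$ and $g(x):=\phi(x+1)-\phi(x)$. The function $g$ is increasing and concave. We have
\begin{equation}\label{eq:phi}
\phi(x)=\int_0^\infty\bigl[x(1-e^{-t})-(1-e^{-tx})\bigr]\dt ,
\end{equation}
because both sides vanish at $0$ and $1$ and have second derivative $1/x$. Consequently,
\begin{equation}\label{eq:g}
\phi(k+w)-\phi(k)-\phi(w)=w\,g(k/w),\qquad g(x)=\int_0^\infty(1-e^{-t})(1-e^{-tx})\dt .
\end{equation}
For $a\ge0$, let $\phi_a(x):=x\ln\max\{x,a\}$, which is convex.

\begin{fact}\label{fact:mix}
Let $\ell\in\mathcal P(p)$ and $\Phi(x)=x\ln\ell(x)$. Then $\Phi(x)=cx+\int\phi_a(x)\,\nu(da)$ for a constant $c$ and a measure $\nu$ on $[0,\infty)$ of mass at most $p$ with $\int\ln(1+a)\,\nu(da)<\infty$. In particular, $\Phi$ is convex, and $\ell(y)/\ell(x)\le(y/x)^p$ for $y\ge x>0$.
\end{fact}
\begin{proof}
The elasticity $\el(x):=x\ell'(x)/\ell(x)$ is the mean degree of the monomials of $\ell$, weighted by their values at $x$. It lies in $[0,p]$. It is non-decreasing, since its derivative with respect to $\ln x$ is the corresponding variance. It tends to $\deg\ell$ with error $O(1/x)$. Define $\nu$ by $\nu([0,x])=\el(x)$ for $x>0$. Then $\ln\ell(x)$ and $\int\ln\max\{x,a\}\,\nu(da)$ have the same derivative.\qed
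\end{proof}

\begin{fact}\label{fact:const}
$\Lambda\le2e^\gamma<3.563$, where $\gamma$ is Euler's constant.
\end{fact}
\begin{proof}
From $1-e^{-u}\le2u/(2+u)$ we get $e^{-\Ein(t)}\ge(1+t/2)^{-2}$. Integration by parts then gives
\[
\lambda\le\int_0^\infty(1-e^{-t})\Bigl(\frac1t-\frac1{t+2}-\frac1{(t+2)^2}\Bigr)dt
=\int_0^\infty e^{-t}\Bigl(\ln\frac{t+2}{t}-\frac1{t+2}\Bigr)dt=\gamma+\ln2 .\tag*{\qed}
\]
\end{proof}

We write $X\le_{cx}Y$ if $\E f(X)\le\E f(Y)$ for every convex $f$. This order is preserved by sums of independent variables. A Bernoulli variable is the smallest in this order among non-negative integer variables with its mean.

\section{Weighted Clients}\label{sec:w}

\subsection{The Ratio of Independent Algorithms}

We begin with the upper bound.

\begin{theorem}\label{thm:upper}
There is an independent algorithm $\A$ with $\CR_\A(\WLB)\le\Lambda^p$.
\end{theorem}

The algorithm is built from one auxiliary function. As $\Ein$ is an increasing bijection of $[0,\infty)$, we can define $\beta$ and $B$ by
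\[
\psi(t):=e^{-t-\Ein(t)},\qquad
\beta(\Ein(t)):=\int_0^1\psi(t/v)\,dv=t\int_t^\infty\frac{\psi(u)}{u^2}\,du,\qquad B(y):=\int_0^y\beta ,
\]
with $\beta(0)=1$. Since $\psi$ decreases, $\beta$ decreases and $0<\beta(y)\le e^{-y}$. Since $\psi(u)\ge e^{-2u}$, we have $1-\beta(y)=O(y\ln(1/y))$ as $y\to0$. Put
\[
J(s,y):=s-(1-s)(1-e^{-y})+B(y)-s\beta(y),\qquad \kappa(t):=J(1-e^{-t},\Ein(t)).
\]

\begin{lemma}\label{lem:J}
(i) For $t>0$, the function $y\mapsto J(1-e^{-t},y)$ increases strictly up to $y=\Ein(t)$ and decreases strictly afterwards.

(ii) $\int_0^\infty\kappa(t)\,t^{-2}dt=2\lambda$.

(iii) $\kappa(t)\ge(1-e^{-t})+0.216-e^{-t}$ for all $t>0$.
\end{lemma}
\begin{proof}
(i) For $y=\Ein(u)$ put $s_y:=1-e^{-u}$, which increases strictly with $y$. Differentiating the definition of $\beta$ with respect to $u$ gives $s_y\beta'(y)=\beta(y)-(1-s_y)e^{-y}$. Hence
\[
\partial_yJ(s,y)=-(1-s)e^{-y}+\beta(y)-s\beta'(y)=(s-s_y)\bigl(e^{-y}-\beta'(y)\bigr),
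\]
and the last factor is positive.

(ii) Write $s=1-e^{-t}$, $y=\Ein(t)$ and $F(t):=1-e^{-y}-B(y)$. Then $tF'(t)=s(e^{-y}-\beta(y))$, so
\[
\kappa(t)=2s(1-e^{-y})+tF'(t)-F(t).
\]
The function $F$ is bounded and is $o(t)$ at $0$. Thus $(tF'-F)/t^2=(F/t)'$ integrates to $0$.

(iii) Letting $y\to\infty$ in (i) gives $\kappa(t)\ge2s-1+B(\infty)=s+B(\infty)-e^{-t}$. By Fubini's theorem and $\psi(u)\ge e^{-2u}$,
\[
B(\infty)=\int_0^\infty\psi(u)\frac{u-1+e^{-u}}{u^2}\,du
\ge\int_0^\infty\!\!\int_0^1(1-v)e^{-(2+v)u}\,dv\,du=3\ln\tfrac32-1>0.216 .\tag*{\qed}
\]
\end{proof}

\noindent\textbf{The Potential.} Fix a resource, with $\Phi,c,\nu$ as in Fact~\ref{fact:mix}. Let $x=(x_i)_i$ list the probabilities with which it receives the clients, with $x_i=0$ for those yet to arrive. Put
\[
m:=\sum_ix_iw_i,\qquad y(t):=\sum_ix_i(1-e^{-tw_i}),\qquad \hat K:=\sum_iw_iP_i,
\]
where the $P_i$ are independent Poisson variables with means $x_i$. Then $\E\hat K=m$ and $\E e^{-t\hat K}=e^{-y(t)}$. For $a\ge0$, with $1/0:=\infty$, define
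\begin{align*}
V_a(x)&:=\int_0^\infty\bigl[m(1-e^{-t})-\mathbf 1_{t<1/a}\,B(y(t))\bigr]\dt,\\
v_a(w;x)&:=\int_0^\infty\bigl[w(1-e^{-t})-\mathbf 1_{t<1/a}\,\beta(y(t))(1-e^{-tw})\bigr]\dt .
\end{align*}
The brackets are $O(t^2\ln(1/t))$ at $0$ and bounded at infinity. The integrals are $O(1+\ln(1+a))$, locally uniformly in $x$ and $w$. We may therefore define the {\em potential} and the {\em price}
\begin{align*}
U(x)&:=cm+\frac12\int\bigl(\E\phi_a(\hat K)+V_a(x)\bigr)\,\nu(da),\\
h(w;x)&:=cw+\frac12\int\bigl(\E[\phi_a(\hat K+w)-\phi_a(\hat K)]+v_a(w;x)\bigr)\,\nu(da).
\end{align*}
They have the following properties.
\begin{itemize}
\item[(P1)] $U(0)=0$ and $\partial U/\partial x_i=h(w_i;x)$, by differentiation under the integral sign.
\item[(P2)] $h(w;x)$ is continuous and non-decreasing in each $x_i$, since $\phi_a$ is convex and $\beta$ decreases.
\item[(P3)] $h(w;x)$ is convex in $w$, since $\beta\ge0$. It vanishes at $w=0$, so it is superadditive in $w$.
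\end{itemize}
For $o\ge0$, let $D_a(o):=2\phi_a(o)+2\lambda o+V_a(x)-v_a(o;x)-\E\phi_a(\hat K+o)$. Substituting the definitions gives
\begin{equation}\label{eq:id}
h(o;x)=\Phi(o)+U(x)-\E\Phi(\hat K)+\int\Bigl(\lambda o-\frac12D_a(o)\Bigr)\nu(da).
\end{equation}

\begin{lemma}\label{lem:D}
For all $x$ and all $a,o\ge0$ we have $D_a(o)\ge0.03\min\{a,o\}$. If $o\ge a$ and $o>0$, then
\begin{equation}\label{eq:D}
D_a(o)\ge0.03\,a+\int_0^{1/a}\bigl[\kappa(to)-J(1-e^{-to},y(t))\bigr]\dt ,
\end{equation}
where the integrand is non-negative.
\end{lemma}
\begin{proof}
Suppose first that $o\ge a$ and $o>0$. Then $\phi_a=\phi$ on $[o,\infty)$. Write $s=1-e^{-to}$ and $y=y(t)$, and apply (\ref{eq:phi}). The multiples of $1-e^{-t}$ cancel, which leaves
\[
2\lambda o-D_a(o)=\int_0^{1/a}J(s,y)\dt+\int_{1/a}^\infty\bigl[s-(1-s)(1-e^{-y})\bigr]\dt .
\]
By Lemma~\ref{lem:J}(iii), the last bracket is at most $s\le\kappa(to)-0.216+e^{-ta}$. For $a>0$, the inequality $e^{-u}\le1/(eu)$ gives
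\[
\int_{1/a}^\infty(0.216-e^{-ta})\dt\ge\Bigl(0.216-\frac1{2e}\Bigr)a\ge0.03\,a .
\]
Lemma~\ref{lem:J}(ii) gives $\int_0^\infty\kappa(to)\,t^{-2}dt=2\lambda o$, and (\ref{eq:D}) follows. Its integrand is non-negative by Lemma~\ref{lem:J}(i).

Next let $o=0$. Put $\chi_a(k):=\int_{1/a}^\infty(1-e^{-tk})\,t^{-2}dt$. From $1-e^{-u}\ge u/(1+u)$ we get
\begin{equation}\label{eq:chi}
\phi(k)+\chi_a(k)\ge k\ln(k+a)\ge\phi_a(k).
\end{equation}
Since $B(y)\le1-e^{-y}$, we have $V_a(x)\ge\E[\phi(\hat K)+\chi_a(\hat K)]$. Hence $D_a(0)\ge0$.

Finally, $\phi_a$ is linear on $[0,a]$, so $D_a$ is concave there. For $0<o<a$ this gives $D_a(o)\ge(o/a)D_a(a)\ge0.03\,o$.\qed
\end{proof}

\noindent\textbf{The Algorithm.} When client $i$ arrives, choose the probability vector $(x_{ij})_{j\in\Sigma_i}$ that minimizes $\sum_jU_j$, with ties broken by a fixed rule, and draw $\sigma_i$ from it.

\begin{proof}[of Theorem~\ref{thm:upper}]
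Let $x_j^i$ be the vector of resource $j$ after step $i$, and let $x_j:=x_j^n$. Put $q_i:=\min_{j\in\Sigma_i}h_j(w_i;x_j^i)$. By (P1) and the optimality of the chosen vector, every $j$ with $x_{ij}>0$ attains this minimum. By (P2), step $i$ increases $\sum_jU_j$ by at most
\[
\sum_jx_{ij}h_j(w_i;x_j^i)=q_i\le h_{\sigma_i^*}(w_i;x_{\sigma_i^*}).
\]
Summing over $i$ and using (P3) gives $\sum_jU_j(x_j)\le\sum_jh_j(o_j;x_j)$. We substitute (\ref{eq:id}), and the potentials cancel:
\begin{equation}\label{eq:main}
\sum_j\E\Phi_j(\hat K_j)\le Z^*+\sum_j\int\Bigl(\lambda o_j-\frac12D_{j,a}(o_j)\Bigr)\nu_j(da).
\end{equation}
By Lemma~\ref{lem:D}, the right side is at most $Z^*+p\lambda W$. The actual load of $j$ is a weighted sum of independent Bernoulli variables with means $x_{ij}$, so $k_j(\sg)\le_{cx}\hat K_j$. Therefore $\E Z(\sg)\le Z^*+p\lambda W$.\qed
\end{proof}

The constant $\Lambda$ is the best possible for this type of algorithm.

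\begin{theorem}\label{thm:indep}
Every independent algorithm $\A$ has $\CR_\A(\WLB)\ge\Lambda^p$, even when all latencies are $x^p$.
\end{theorem}
\begin{proof}
Fix integers $d,T\ge2$ and a real $\epsilon>0$, and let $\rho:=1-1/d$. Start with $N$ active resources, where $N$ is a large multiple of $d^T$. In round $r=0,\dots,T-1$, split the $N\rho^r$ active resources into groups of size $d$. For each group, release a client of weight $\omega_r:=\rho^{-r}$ whose admissible set is that group. Then retire a uniformly random member of each group. Every round has total weight $N/d$.

The groups are formed as follows. Each active resource has a vector in $[0,1]^r$ listing its probabilities in the earlier rounds. Sort the resources by the cell of a grid of mesh $\epsilon$ that contains this vector, and cut the list into consecutive groups. All but at most $(1+1/\epsilon)^T$ groups lie in a single cell. The instance does not depend on the algorithm's draws.

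Assigning each client to the retired member of her group gives $Z^*\le p\sum_i\phi(w_i)$. Let $K_i$ be the load that client $i$ finds on $\sigma_i$. By (\ref{eq:g}) and telescoping,
\begin{equation}\label{eq:excess}
Z(\sg)-Z^*\ge p\sum_iw_i\,g(K_i/w_i).
\end{equation}

Let $L_r(t)$ be the Laplace transform of the load of a uniformly random active resource at the start of round $r$, averaged also over the retirements. In a group that lies in one cell, the members' transforms differ by at most $T\epsilon$. The client's probabilities sum to $1$, her draw is independent of the loads, and retirement preserves expected averages. Hence
\[
L_{r+1}(t)=L_r(t)\Bigl(1-\frac{1-e^{-t\omega_r}}d\Bigr)+o(1),
\]
and for a uniformly random client $i$ of round $r$, the transform of $K_i$ is $L_r(t)+o(1)$. The error terms vanish when $N\to\infty$ and then $\epsilon\to0$. By (\ref{eq:g}), $1-z\le e^{-z}$ and Fatou's lemma, the lower limit of $\E g(K_i/\omega_r)$ is at least
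\[
\lambda_{d,r}:=\int_0^\infty(1-e^{-t})\Bigl(1-\exp\Bigl(-\frac1d\sum_{l=1}^r\bigl(1-e^{-t\rho^l}\bigr)\Bigr)\Bigr)\dt .
\]
These numbers increase with $r$, so their average over $r<T$ tends to $\lambda_{d,\infty}$ as $T\to\infty$. The sum $\frac1d\sum_{l\ge1}(1-e^{-t\rho^l})$ is a Riemann sum that tends to $\Ein(t)$ as $d\to\infty$. Thus $\liminf_d\lambda_{d,\infty}\ge\lambda$. By (\ref{eq:excess}), for suitable parameters, some outcome of the retirements has $\E Z(\sg)-Z^*\ge p(\lambda-o(1))W$.\qed
\end{proof}

\subsection{The Ratio of General Algorithms}

Rounding the same probabilities in a correlated way gives a strictly better ratio.

\begin{theorem}\label{thm:corr}
There are an absolute constant $\varepsilon>0$ and a randomized algorithm $\A$ such that $\CR_\A(\WLB)\le(\Lambda-\varepsilon)^p$ for every $p$.
\end{theorem}

The next theorem limits what any form of randomization can achieve.

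\begin{theorem}\label{thm:lower}
Every randomized algorithm $\A$ has
$\CR_\A(\WLB)\ge\bigl(\frac{e^{e/(e-1)}}{e-1}\bigr)^p>2.831^p$, even when all latencies are $x^p$.
\end{theorem}
\begin{proof}
Start with $n$ active resources. For $k=n,n-1,\dots,1$, release a client of weight $1/k$ who may use the $k$ active resources, and then retire a uniformly random active resource. We have $W=\sum_{k\le n}1/k$ and $Z^*\le p\sum_k\phi(1/k)$. Expectations below are over both the instance and the algorithm.

For the analysis, add $1/n$ to every load and call the result the {\em padded load}. If the client of weight $1/k$ finds padded load $L$, put $u_k:=\ln(1+1/(kL))$. Let
\[
G(u):=g\Bigl(\frac1{e^u-1}\Bigr)=\frac{ue^u}{e^u-1}-\ln(e^u-1).
\]
Its derivative is $-u/(4\sinh^2(u/2))$, so $G$ is decreasing and convex. Write $k_j=k_j(\sg)$. Telescoping, (\ref{eq:g}) and the concavity of $g$ give
\[
\sum_k\Bigl[\phi\Bigl(\frac1k\Bigr)+\frac{G(u_k)}k\Bigr]
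=\sum_j\Bigl[\phi\Bigl(k_j+\frac1n\Bigr)-\phi\Bigl(\frac1n\Bigr)\Bigr]
=\sum_j\Bigl[\phi(k_j)+\frac{g(nk_j)}n\Bigr]\le\frac{Z(\sg)}p+g(W).
\]

The client of weight $1/k$ raises the average padded load of the active resources by $1/k^2$, and the average logarithm of these loads by $u_k/k$. Retirement preserves both averages in expectation. So the final padded load $L'$ of the last active resource satisfies $\E L'\le1/n+\pi^2/6\le3$, and
\[
\sum_k\frac{\E u_k}k=\E\ln L'+\ln n\le\ln(3n)\le W+\ln3 .
\]
Jensen's inequality now yields
\[
\frac{\E[Z(\sg)-Z^*]}{pW}\ge G\Bigl(1+\frac{\ln3}W\Bigr)-\frac{g(W)}W .
\]
Some fixed instance does at least as well as this average. As $n\to\infty$, the right side tends to $G(1)=\frac e{e-1}-\ln(e-1)$.\qed
\end{proof}

\section{Unweighted Clients}\label{sec:u}

For unit weights we determine the optimal ratio. Again we begin with the algorithm.

\begin{theorem}\label{thm:unw}
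There is a randomized algorithm $\A$ with $\CR_\A(\ULB)\le e^p$.
\end{theorem}

\noindent\textbf{The Algorithm.} Give each resource slots $r=1,2,\ldots$. Omitting the index of the resource, let $c_r:=\Phi(r)-\Phi(r-1)$ and $d_r:=c_{r+1}-c_r\ge0$. Slot $r$ has the random price
\[
\pi_r:=c_r+d_r\,\zeta_r(\xi_r)\in[c_r,c_{r+1}],\qquad \zeta_r(\xi):=\frac{e^{\xi/r}-1}{e^{1/r}-1},
\]
where the $\xi_r$ are uniform on $[0,1]$ and independent over all slots of all resources. Each client takes the cheapest free slot on her admissible resources. Ties are broken by a fixed order of the slots in which smaller $r$ comes first.

Call $\pi_r-c_r+p$ the {\em profit} of slot $r$. It is positive, so $\Pi_r(\theta):=\E[(\pi_r-c_r+p)\mathbf 1_{\pi_r<\theta}]$ is non-decreasing in $\theta$.

\begin{lemma}\label{lem:slots}
For every $\theta\le c_{n+1}$ and every integer $o\ge0$, we have $o\theta-\Phi(o)\le\sum_r\Pi_r(\theta)$.
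\end{lemma}
\begin{proof}
If $\theta\le c_1$, the left side is at most $0$. Otherwise $c_r<\theta\le c_{r+1}$ for some $r$, and $\theta=c_r+d_r\zeta_r(\xi)$ with $\xi\in(0,1]$. The left side is largest at $o=r$, and
\[
r\theta-\Phi(r)=\sum_{l<r}l\,d_l+r\zeta_r(\xi)d_r,\qquad
\sum_l\Pi_l(\theta)=p(r-1+\xi)+\sum_{l<r}d_l\int_0^1\zeta_l+d_r\int_0^\xi\zeta_r .
\]
Put $\alpha_l:=1/(e^{1/l}-1)$ and $A_r:=\sum_{l\le r}\alpha_ld_l$. Direct integration gives $l\zeta_l(\xi)-\int_0^\xi\zeta_l=\xi\alpha_l$. The first quantity minus the second is therefore
\[
(1-\xi)\bigl(A_{r-1}-p(r-1)\bigr)+\xi\bigl(A_r-pr\bigr),
\]
and it suffices to show $A_r\le pr$ for all $r\ge1$. The ratio $\alpha_l/l$ increases with $l$, and
\[
\sum_{l\le r}l\,d_l=r\Phi(r+1)-(r+1)\Phi(r)=r(r+1)\ln\frac{\ell(r+1)}{\ell(r)} .
\]
With $u=1/r$, Fact~\ref{fact:mix} gives
\[
A_r\le\frac{\alpha_r}r\sum_{l\le r}l\,d_l\le pr\,\frac{(1+u)\ln(1+u)}{e^u-1}\le pr .
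\]
In the last step, the numerator and denominator have the same value and slope at $u=0$, and their second derivatives satisfy $1/(1+u)\le e^u$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:unw}]
The slots of a resource are taken in order. Hence $Z(\sg)$ equals the sum of the prices paid, plus $pn$, minus the total profit of the slots taken.

Fix a resource $j$ with $o_j>0$. Let $\theta_j$ be the highest price paid by a client for whom $j$ is admissible. One of the first $n$ slots of $j$ is free whenever a client arrives, so $\theta_j\le c_{n+1}$. For a slot $r$ of $j$, consider the run with this slot deleted and all other prices unchanged. Let $\theta_j^{r}$ be the corresponding highest price in that run. It is independent of $\xi_r$, and it has two further properties.

First, $\theta_j^r\ge\theta_j$. Indeed, every slot that is free in the modified run is free in the true run at the same time. This follows by induction: if a client's true choice is also free in the modified run, she chooses it there too. So no client pays less in the modified run.

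Second, slot $r$ is taken in the true run whenever $\pi_r<\theta_j^r$. Otherwise the two runs would coincide, and some client would pay more than $\pi_r$ while slot $r$ was free and admissible for her.

Thus the expected profit collected from slot $r$ is at least $\E\Pi_r(\theta_j^r)\ge\E\Pi_r(\theta_j)$. The clients with $\sigma_i^*=j$ pay at most $o_j\theta_j$ in total. By Lemma~\ref{lem:slots}, the expectation of their payments minus the profit collected on $j$ is at most $\Phi_j(o_j)$. This also holds when $o_j=0$, since profits are positive. Summing over $j$ gives $\E Z(\sg)\le Z^*+pn$.\qed
\end{proof}

\begin{theorem}\label{thm:unwlow}
Every randomized algorithm $\A$ has $\CR_\A(\ULB)\ge e^p$, even when all latencies are $x^p$.
\end{theorem}
\begin{proof}
Use the construction of Theorem~\ref{thm:lower} with $N$ resources, but replace the client of weight $1/k$ by $M/k$ unit clients, where $M:=N!$. Then $W=M\sum_{k\le N}1/k$ and $Z^*\le p\sum_k\phi(M/k)$. The resource that retires when $k$ are active has expected load $Mz_k$, where $z_k:=\sum_{l=k}^Nl^{-2}$. Note that $\sum_kz_k=\sum_k1/k$. Jensen's inequality and the tangent of $\phi$ at $M/k$ give
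\[
\E[Z(\sg)-Z^*]\ge pM\sum_k\Bigl(z_k-\frac1k\Bigr)\Bigl(1+\ln\frac Mk\Bigr)
=pM\sum_{l\le N}\frac{l\ln l-\ln l!}{l^2}=p\,(W-O(M)),
\]
where the last step uses $l\ln l-\ln l!=l-O(1+\ln l)$. Since $W/M\to\infty$ as $N\to\infty$, the theorem follows.\qed
\end{proof}

\section{The Expected Nash Social Welfare}\label{sec:a}

We now turn to the ratio $\ACR$, which is based on the ordinary expectation. For an instance $\I$, let $\delta(\I):=\max_iw_i/W$.

\begin{theorem}\label{thm:arith}
(i) The algorithm $\A$ of Theorem~\ref{thm:upper} satisfies
$\ACR_\A(\I)\le\Lambda^p\exp\bigl(Cp^2\delta\ln^2(e/\delta)\bigr)$, where $\delta=\delta(\I)$ and $C$ is an absolute constant.

(ii) For every $p$, some randomized algorithm $\A$ has $\ACR_\A(\WLB)<4^p$.

(iii) $\bigl(\inf_\A\ACR_\A(\WLB)\bigr)^{1/p}\to4$ as $p\to\infty$.
\end{theorem}

\section{Concluding Remarks and Open Problems}\label{sec:c}

The optimal randomized ratio is now known for unweighted clients, and for weighted clients under independent sampling. For weighted clients and arbitrary algorithms it lies between $2.831^p$ and $(\Lambda-\varepsilon)^p$, and closing this gap is the main open problem. Our $\varepsilon$ comes from a compactness argument and is not explicit. The analysis of Section~\ref{sec:u} does not extend directly, because with weights a higher price on one resource can lower later prices on another. It would also be interesting to determine the optimal value of $\ACR$ for affine latencies.

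\appendix
\section{Missing Proofs of Section 3}
\subsection{Proof of Theorem \ref{thm:corr}}

We keep the probabilities $x_{ij}$ of Theorem~\ref{thm:upper} and change only the sampling. We use the exponential clocks of \cite{HPYZ}, with clients grouped by size in the spirit of \cite{IS,BK}.

\smallskip
\noindent\textbf{The Rounding.} Each resource $j$ groups the clients with $x_{ij}>0$ online. A client with $x_{ij}>1/2$ forms a group by herself. The others are divided into classes by $\lfloor\log_2w_i\rfloor$. Within a class, a client joins the latest group if its {\em mass} $\sum x_{ij}$ stays at most $1$, and otherwise opens a new group.

The members of a group receive consecutive subintervals of $[0,1]$ of lengths $x_{ij}$. One uniform point is drawn for the group, and the member whose interval contains it, if any, is {\em marked}. Draw $Q_{ij}$ uniformly from $[0,x_{ij}]$ if $i$ is marked and from $[x_{ij},1]$ otherwise. Then $Q_{ij}$ is uniform on $[0,1]$, so $Y_{ij}:=-\ln(1-Q_{ij})/x_{ij}$ is exponential with rate $x_{ij}$. Client $i$ goes to the resource with the smallest $Y_{ij}$. This is $j$ with probability $x_{ij}$.

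\smallskip
\noindent\textbf{Comparison with Poisson Loads.} Fix a resource, drop its index, and let $K$ be its load. Let
\[
K':=\sum_iw_i\mathbf 1_{Y_i<Y_i'},
\]
where the $Y_i'$ are fresh independent exponentials of rates $1-x_i$. Then $K\le_{cx}K'$. This is the comparison lemma of \cite[Section~3.1]{HPYZ}, whose argument we recall. Indicators with sum at most $1$ are negatively associated, and this property is preserved by independent unions and by non-decreasing (or non-increasing) functions of disjoint blocks \cite{JP}. So the clocks of the other resources are negatively associated. Given the clocks of our resource, the indicators of the clients it wins are then negatively associated, with the same marginals as in $K'$. Finally, a sum of negatively associated variables is dominated in convex order by the sum of independent copies \cite{Shao}.

Given the marks, the indicators in $K'$ are independent. Suppose $x_i\le1/2$, and let $b_i$ and $b_i'$ be the means of the $i$-th indicator when $i$ is marked and unmarked. Then $x_ib_i+(1-x_i)b_i'=x_i$ and
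\[
b_i'=\frac1{1-x_i}\int_{x_i}^1(1-q)^{1/x_i-1}dq=x_i(1-x_i)^{1/x_i-1}\le\frac{x_i}2 .
\]
The last step holds because the concave function $-(1-x)\ln(1-x)$ agrees with $x\ln2$ at $0$ and $1/2$.

In convex order, the indicator is thus dominated by a Poisson variable of mean $b_i'$, plus an independent Bernoulli variable of mean $b_i-b_i'$ if $i$ is marked. The Bernoulli terms of a group select at most one client, namely $i$ with probability $x_i(b_i-b_i')=x_i-b_i'\ge x_i/2$. A group consisting of one client with $x_i>1/2$ has the same form with $b_i':=0$.

Consequently, the Bernoulli terms of a group contribute $\sum_{l\le N'}X_l$. Here $N'$ is Bernoulli with a mean $\mu$ that is at least half the mass of the group, and the $X_l$ are independent copies of a random weight from the group. Replacing $N'$ by a Poisson variable $N$ of mean $\mu$ increases the sum in convex order, since $\E f(X_1+\dots+X_r)$ is convex in $r$ for convex $f$. Doing so in every group produces exactly $\hat K$. Doing so in all groups but one gives, for any chosen group,
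\[
K\le_{cx}S+\sum_{l\le N'}X_l,\qquad \hat K\overset{d}{=}S+\sum_{l\le N}X_l,
\]
where $S\ge0$ is independent of the other variables.

Let $\Gamma_a:=\E\phi_a(\hat K)-\E\phi_a(K)\ge0$ and $\varphi(r):=\E\phi_a(S+X_1+\dots+X_r)$. Subtracting from the convex function $\varphi$ the line through its values at $0$ and $1$, we obtain
\begin{equation}\label{eq:gain}
\Gamma_a\ge\Pr[N\ge2]\,\bigl(\varphi(2)-2\varphi(1)+\varphi(0)\bigr).
\end{equation}

\begin{lemma}\label{lem:compact}
There is an absolute constant $\eta\in(0,\lambda)$ such that $\frac12D_a(o)+\Gamma_a\ge\eta\,o$ for all weights, all probabilities $x_i$ and all $a,o\ge0$.
\end{lemma}
\begin{proof}
The case $o=0$ follows from Lemma~\ref{lem:D}. Suppose that $D_a(o)/o\to0$ and $\Gamma_a/o\to0$ along some sequence of data. By Lemma~\ref{lem:D}, $a/o\to0$ and
\[
\int_0^{o/a}\bigl[\kappa(t)-J(1-e^{-t},y(t/o))\bigr]\dt\to0 .
\]
It follows that $y(t/o)\to\Ein(t)$ for every $t>0$. Indeed, $y$ is monotone and $\Ein$ is continuous, so a deviation at one point would persist on a fixed interval. On that interval, Lemma~\ref{lem:J}(i) would bound the integrand away from $0$.

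The function $y((t+1)/o)-y(t/o)$ is the Laplace transform of the measure with mass $x_i(1-e^{-w_i/o})$ at each point $w_i/o$. Its limit is the transform of the density $(1-e^{-w})/w$ on $(0,1)$. By the continuity theorem for Laplace transforms, the sum of $x_i$ over the clients with $w_i\in[o/2,o]$ tends to $\ln2$.

These clients lie in at most two dyadic classes, so eventually one class carries probability at least $0.3$. Two consecutive groups of a class have total mass above $1$. Hence some group has mass at least $0.3$, and its weights lie in $[o/4,2o]$. For this group $\mu\ge0.15$. Also,
\[
\Pr[S\le2o]\ge\E e^{-\hat K/o}-e^{-2}\to e^{-\Ein(1)}-e^{-2}>0.2 .
\]
We have $\phi_a''(z)=1/z$ for $z>a$, and eventually $a\le o/8$. On the event $S\le2o$, this gives
\[
\phi_a(S+X_1+X_2)-\phi_a(S+X_1)-\phi_a(S+X_2)+\phi_a(S)\ge\frac{X_1X_2/2}{6o}\ge\frac o{192},
\]
and the left side is always non-negative. By (\ref{eq:gain}), $\Gamma_a/o$ stays bounded away from $0$, a contradiction.\qed
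\end{proof}

Since $\E k_j(\sg)=\E\hat K_j$, we have $\E\Phi_j(k_j(\sg))=\E\Phi_j(\hat K_j)-\int\Gamma_{j,a}\,\nu_j(da)$. Inequality (\ref{eq:main}) and Lemma~\ref{lem:compact} now give $\E Z(\sg)\le Z^*+p(\lambda-\eta)W$, which proves the theorem.\qed

\section{Missing Proofs of Section 5}
\subsection{Proof of Theorem \ref{thm:arith}(i)}

Fix a client $i$ and a resource $j$ with $x_{ij}>0$. Write $w=w_i$ and $H:=w\ln(eW/w)$. For all $a,k\ge0$,
\[
0\le\phi_a(k+w)-\phi_a(k)-\phi_a(w)\le w\,g(k/w),
\]
because $\max\{x,a\}$ is non-decreasing and $\max\{x,a\}/x$ is non-increasing. The right side is $O(H)$ for $k\le W$. By concavity of $g$, so is its expectation at $k=\hat K$. Moreover,
\[
v_a(w;x)-\phi_a(w)=\bigl[\phi(w)+\chi_a(w)-\phi_a(w)\bigr]+\int_0^{1/a}\bigl(1-\beta(y(t))\bigr)(1-e^{-tw})\dt .
\]
The bracket lies in $[0,w]$, by (\ref{eq:chi}) and $1-e^{-u}\le\min\{1,u\}$. To bound the integral, split it at $1/W$ and $1/w$. Since $y(t)\le tW$ and $\int_0^1(1-\beta(y))\,dy/y<\infty$, it is $O(H)$.

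Hence both $q_i=h_j(w;x_j^i)$ and $\Phi_j(k+w)-\Phi_j(k)$, for any $k\in[0,W]$, are within $O(pH)$ of $\Phi_j(w)$. The number $q_i$ does not depend on $j$. So changing the draw of client $i$ changes $Z(\sg)$ by at most $\Delta_i=O(p\,w_i\ln(eW/w_i))$.

If a function $Z$ of independent variables changes by at most $\Delta_i$ with the $i$-th variable, then $\E e^{\tau(Z-\E Z)}\le\exp(\tau^2\sum_i\Delta_i^2/8)$ for all $\tau$ \cite{McD}. Take $\tau=1/W$. Since $\sum_i\Delta_i^2/W^2=O(p^2\delta\ln^2(e/\delta))$, part (i) follows from Theorem~\ref{thm:upper}.\qed

\subsection{Proof of Theorem \ref{thm:arith}(ii)}

The greedy algorithm assigns each client so as to minimize the increase of $Z$. We sharpen its analysis in \cite{BMMV} for instances with a heavy client.

\begin{lemma}\label{lem:greedy}
On an instance with $\delta(\I)=\delta$, the greedy state $\sg$ satisfies $Z(\sg)-Z^*\le pW(\ln4-\delta^4/576)$.
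\end{lemma}
\begin{proof}
Fix a resource and drop its index. Let $k$ be its final greedy load, $k^{(i)}\le k$ its greedy load just before client $i$, and $S$ the set of its clients in $\sg^*$, of total weight $o$. By the greedy rule, $Z(\sg)-Z^*$ is at most the sum over all resources of
\[
X:=\sum_{i\in S}\bigl[\Phi(k^{(i)}+w_i)-\Phi(k^{(i)})\bigr]-\Phi(o)=\int_0^\infty f(s)\,\Phi''(s)\,ds,
\]
where $f(s):=\sum_{i\in S}\min\{w_i,(k^{(i)}+w_i-s)_+\}-(o-s)_+$. We may assume $k+o>0$. Let
\[
M:=\max\Bigl\{k,\ o,\ \max_{i\in S}(k^{(i)}+w_i)\Bigr\}\le k+o .
\]
Then $f(s)=0$ for $s\ge M$, and $f(s)\le f_0(s):=\min\{s,k,o,k+o-s\}$ for $s\le M$. The ratio $f_0(s)/s$ is non-increasing, and $\int_0^zs\Phi''(s)\,ds=z\el(z)\le pz$ for every $z$. Therefore
\begin{align*}
\frac Xp\le\int_0^M\frac{f_0(s)}s\,ds&=\phi(k+o)-\phi(k)-\phi(o)-\int_M^{k+o}\frac{k+o-s}s\,ds\\
&\le(k+o)\ln2-\frac{(k-o)^2+(k+o-M)^2}{2(k+o)},
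\end{align*}
where the last step uses Pinsker's inequality. The terms $(k+o)\ln2$ sum to $W\ln4$, and $k+o\le2W$. So it suffices to find a resource on which $|k-o|$ or $k+o-M$ is at least $\delta^2W/12$.

Let client $i^*$ maximize $w_i-\frac\delta2\sum_{l>i}w_l$, and put $w:=w_{i^*}$. Then $w\ge\delta W/2$, and every later client has weight at most $w/(1+\delta/2)\le(1-\delta/3)w$. Consider the greedy resource of $i^*$, so that $k\ge w$. If $|k-o|\ge\delta w/6$, we are done.

Otherwise $\min\{k,o\}\ge(1-\delta/6)w$. A client $i\le i^*$ of $S$ has $k^{(i)}+w_i\le k-w+o$. A later client has $k^{(i)}+w_i\le k+(1-\delta/3)w\le k+o-\delta w/6$. Hence $k+o-M\ge\delta w/6\ge\delta^2W/12$.\qed
\end{proof}

Fix $p$. By part (i) and Fact~\ref{fact:const}, there are $\delta_0>0$ and $C_p<\infty$ such that the algorithm of Theorem~\ref{thm:upper} has $\ACR\le3.9^p$ when $\delta(\I)\le\delta_0$, and $\ACR\le C_p$ on all instances. Run that algorithm with probability $\theta$, and greedy otherwise. By Lemma~\ref{lem:greedy}, the resulting ratio is at most
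\[
\max\bigl\{(1-\theta)4^p+\theta\,3.9^p,\ \ 4^pe^{-p\delta_0^4/576}+\theta C_p\bigr\},
\]
which is below $4^p$ for small $\theta>0$.\qed

\subsection{Proof of Theorem \ref{thm:arith}(iii)}

We use the deterministic adversary of \cite{BMMV}. Start with $2^T$ active resources of latency $x^p$. In round $r=0,\dots,T-1$, pair up the active resources in a fixed way and release a client of weight $2^r$ for each pair. Only the resources that receive a client stay active.

Each client of round $r$ finds load $2^r-1$, and all rounds have the same total weight. Assigning each client to the other resource of her pair shows that (\ref{eq:excess}) applies. The ratio is therefore at least $\tau_T^p$, where
\[
\ln\tau_T:=\frac1T\sum_{r<T}g(1-2^{-r})\longrightarrow g(1)=\ln4\qquad(T\to\infty).
\]
This adversary can produce at most $2^{2^T}$ instances, whatever the value of $p$. For every outcome of the random choices of an algorithm $\A$, one of them has ratio at least $\tau_T^p$. So some fixed instance has $\ACR_\A(\I)\ge2^{-2^T}\tau_T^p$. Take $p$-th roots, and let $p\to\infty$ and then $T\to\infty$. Together with part (ii), this proves the claim.\qed

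\end{document}
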